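\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Equivariant cohomology and the size of syzygies]
{Equivariant cohomology of $(\Z_2)^r$- and torus manifolds and the size of syzygies}
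\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55N91; secondary 13D02, 55M35, 57R91}

\begin{abstract}
The big polygon spaces of Franz and their real versions, due to Puppe, are
closed manifolds whose equivariant cohomology is a $k$-th syzygy but not free.
We ask whether their equivariant cohomology is the smallest possible. For
$2$-tori it is: if $k\ge2$, the minimal resolution of the non-free part always
has total rank at least $2^{2k+1}$. For tori it is not, by an exponential
factor. We realize the middle differentials of any graded free complex with
homology of finite length on a torus manifold. The complexes of Iyengar and
Walker then give closed manifolds for which this total rank, and also the
defect in Smith's inequality, are $O(3.97^k)$. The same construction shows that
the graded Buchsbaum--Eisenbud--Horrocks conjecture over $\Q$ is equivalent to
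a sharpening of Smith's inequality for compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torus $T=(S^1)^r$ or a $2$-torus $(\Z_2)^r$. We take coefficients
in $\Q$ in the first case and in $\F_2$ in the second, and put $R=H^*(BG)$.
Manifolds and actions are smooth, and $T$-manifolds are orientable. Allday,
Franz and Puppe \cite{AFP1}, \cite{AFP3} use syzygies to measure how close
$H_G^*(X)$ comes to being a free $R$-module. They show that Poincar\'e duality
limits the possibilities:

\begin{theorem}\label{AFP}
Let $X$ be a closed $G$-manifold. If $H_G^*(X)$ is a $k$-th syzygy and not
free, then $r\ge2k+1$.
\end{theorem}

The bound is attained by the equilateral big polygon spaces of Franz \cite{Fr}
for tori, and by their real versions, due to Puppe \cite{Pu}, for $2$-tori. The
syzygy orders of the other big polygon spaces are determined in \cite{FH}. In
the extremal examples the non-free part of $H_G^*(X)$ consists of two syzygy
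modules from a Koszul complex. Here we ask whether the equivariant cohomology
has to be that large.

We use two measures of size. Write a module $M$ as $M_0\oplus(\text{free})$,
where $M_0$ has no free summand, and let $\tau(M)$ be the total rank of the
minimal free resolution of $M_0$. Put
\[
\tau(X)=\tau(H_G^*(X)),\qquad \delta(X)=\dim H^*(X)-\dim H^*(X^G).
\]
Smith's inequality says that $\delta(X)\ge0$. Both numbers vanish exactly if
$H_G^*(X)$ is free. For $k\ge2$ the extremal examples of \cite{Fr} and
\cite{Pu} have
\begin{equation}\label{values}
\tau(X)=2^{2k+1},\qquad \delta(X)=2\binom{2k}{k}.
\end{equation}
The answer to our question depends on the group. We write $\Omega^iN$ for the
$i$-th syzygy module in the minimal resolution of $N$. Actions of reflection
type are defined in Section~\ref{sec:bounds}; they include the extremal
examples of \cite{Pu} with one reflected coordinate per sphere.

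\begin{theorem}\label{main2}
Let $G=(\Z_2)^r$, and let $X$ be a closed $G$-manifold such that $H_G^*(X)$ is
a $k$-th syzygy and not free.
\begin{enumerate}
\item If $k\ge2$, then $\tau(X)\ge2^{2k+1}$. For $r=2k+1$ equality holds if and
only if, up to free summands and degree shifts,
$H_G^*(X)\cong\Omega^kN\oplus\Omega^{k+2}N$, where $N=R/(f_1,\dots,f_r)$ for a
regular sequence $f_1,\dots,f_r$.
\item If $k\ge1$ and the action is of reflection type, then
$\delta(X)\ge2\binom{2k}{k}$.
\end{enumerate}
\end{theorem}

Both bounds are sharp by \eqref{values}. For tori the values \eqref{values} are
far from minimal.

\begin{theorem}\label{mainT}
There is a constant $c$ with the following property. For every $k\ge1$ there
are a torus $T$ and a closed $T$-manifold $X$ such that $H_T^*(X)$ is a $k$-th
syzygy and not free, and
\[
\tau(X)\le c\cdot3.97^{\,k},\qquad\delta(X)\le c\cdot3.97^{\,k}.
\]
\end{theorem}

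These manifolds come from the complexes of small rank found by Iyengar and
Walker \cite{IW}. Their versions of these complexes over $(\Z_p)^r$ do not come
from free actions \cite{RS}. Theorem~\ref{mainT} shows that the phenomenon does
occur on closed manifolds once fixed points are allowed.

The tori in Theorem~\ref{mainT} have rank greater than $2k+1$. In the extremal
rank our question turns out to be a classical one. The
Buchsbaum--Eisenbud--Horrocks conjecture \cite{BE}, \cite[Problem~24]{Ha}, in
its graded form for ranks of syzygies, predicts
\begin{equation}\label{BEH}
\rank\Omega^{a+1}N\ge\binom{r-1}{a}\qquad(0\le a\le r-1)
\end{equation}
for every graded $R$-module $N\ne0$ of finite length. It is trivial for $a=0$
and $a=r-1$.

\begin{theorem}\label{mainH}
Let $a,b\ge1$ and $T=(S^1)^r$ with $r=a+b+1$. Consider the compact
$T$-manifolds $W$ such that $H_T^*(W)$ is a non-free $a$-th syzygy and
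$H_T^*(W,\partial W)$ is a $b$-th syzygy. The values of $\delta(W)$ on these
manifolds are exactly the numbers $2\rank\Omega^{a+1}N$, for $N\ne0$ a graded
$R$-module of finite length.

In particular, \eqref{BEH} holds for all $N$ if and only if all these manifolds
satisfy
\[
\dim H^*(W)\ \ge\ \dim H^*(W^T)+2\binom{a+b}{a}.
\]
\end{theorem}

Relations between \eqref{BEH} and free actions have long been known, see
\cite[Chapter~4]{AP}. Theorem~\ref{mainH} gives an equivalence. We do not
decide \eqref{BEH}, and we do not know whether Theorem~\ref{main2}(2) holds for
all $2$-torus actions.

Theorem~\ref{main2}(1) rests on the recent theorem of VandeBogert \cite{V}
about complexes in characteristic $2$, which implies Carlsson's conjecture for
$2$-tori. The other proofs are independent of it. We refer to \cite{AP} for the
background on equivariant cohomology.

\section{Definitions and algebraic results}\label{sec:algebra}

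In this section $S$ is either a regular local ring containing a field or the
graded ring $R$. We write $\mm$ for its maximal (graded) ideal, $s$ for its
dimension and $(-)^*$ for the $S$-dual. Modules are finitely generated, and
graded if $S=R$. Degree shifts are suppressed throughout the paper.

A module $M$ is a \emph{$j$-th syzygy} if there is an exact sequence
$0\to M\to P^1\to\dots\to P^j$ with all $P^i$ free. By \cite[Prop.~16.33]{BV}
this holds if and only if $\depth M_\pp\ge\min(j,\dim S_\pp)$ for all primes
$\pp$. It is also equivalent to every $S$-regular sequence of length at most
$j$ being $M$-regular.

A \emph{differential module} is a free module $C$ with an endomorphism $d$ such
that $d^2=0$. It is \emph{minimal} if $dC\subset\mm C$. Cancelling unit entries
of $d$ splits any differential module into a minimal and a contractible one. We
have
\begin{equation}\label{rankd}
\rank C-\rank H(C)=2\rank d.
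\end{equation}

The minimal Hirsch--Brown model $C(X)$ of a compact $G$-manifold $X$ is a
minimal differential graded $R$-module of rank $\dim H^*(X)$ with homology
$H_G^*(X)$, see \cite{AP}. By the localization theorem this homology has rank
$\dim H^*(X^G)$. Hence
\begin{equation}\label{delta}
\delta(X)=2\rank\bigl(d\colon C(X)\to C(X)\bigr).
\end{equation}
Equivariant Poincar\'e--Lefschetz duality identifies $C(X,\partial X)$ with
$C(X)^*$, see \cite{AFP1}, \cite{AFP2}, \cite{AFP3}.

We say that a map $\phi\colon P\to P'$ of free modules has \emph{type $(a,b)$}
if $\coker\phi$ is an $a$-th syzygy and $\coker\phi^*$ is a $b$-th syzygy. We
always assume $a,b\ge1$.

\begin{lemma}\label{type}
Let $\phi\colon P\to P'$ have type $(a,b)$, and put $E=\im\phi$.
\begin{enumerate}
\item $\Ext^1(\coker\phi,S)=0$ and $E^*=\im\phi^*$. In particular, $E$ is an
$(a+1)$-th and $E^*$ a $(b+1)$-th syzygy.
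\item If one of $\coker\phi$, $E$, $\coker\phi^*$ is free at a prime $\pp$,
then all three are.
\item Assume that $E$ is not free, but free at all primes other than $\mm$. If
$i<s$ and $H^i_\mm(E)\ne0$, then $a+1\le i\le s-b$. In particular,
$s\ge a+b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\phi^*$ factors as $P'^*\to E^*\subset P^*$. So the torsion module
$\Ext^1(\coker\phi,S)=E^*/\im\phi^*$ embeds into $\coker\phi^*$, which is
torsion-free.

(2) If $E_\pp$ is free, then $(\coker\phi)_\pp$ has projective dimension at
most $1$, and it is free by (1). If $(\coker\phi)_\pp$ is free, then $\phi_\pp$
is a projection onto a direct summand, so the other two modules are free at
$\pp$. The same applies to $\phi^*$.

(3) By (1) we have $i\ge a+1\ge2$. For a reflexive module which is free away
from $\mm$, and for $2\le i\le s-1$, the module $H^i_\mm(E)$ is Matlis dual to
$H^{s+1-i}_\mm(E^*)$, cf.~\cite{Ho}. Hence $s+1-i\ge b+1$. Since $E$ is not
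free, such an $i$ exists.
\end{proof}

\begin{lemma}\label{diff}
Let $C$ be a differential module such that $H(C)$ is an $a$-th and $H(C^*)$ a
$b$-th syzygy. Then $d$ has type $(a,b)$, and $H(C)$ is free at a prime $\pp$
if and only if $\coker d$ is.
\end{lemma}

\begin{proof}
Localize at $\pp$, and put $E=\im d$, $Z=\ker d$ and $h=\depth H(C)$. We may
assume $E\ne0$. The exact sequences $0\to Z\to C\to E\to0$ and
$0\to E\to Z\to H(C)\to0$ give
\[
\depth E\ \ge\ \min(\dim S_\pp,\ \depth E+1,\ h+1),
\]
so $\depth E\ge\min(\dim S_\pp,h+1)$. The exact sequence
\begin{equation}\label{cokerd}
0\to H(C)\to\coker d\to E\to0
\end{equation}
now shows that $\depth\coker d\ge\min(\dim S_\pp,h)$. Thus $\coker d$ is an
$a$-th syzygy, and it is free where $H(C)$ is. The same argument applies to
$C^*$. Conversely, if $\coker d$ is free, then so is $E$, and then so is $H(C)$
by \eqref{cokerd}.
\end{proof}

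Apply Lemma~\ref{type}(3) at a prime which is minimal among those where $H(C)$
is not free. It follows that all such primes have height at least $a+b+1$,
which is Theorem~\ref{AFP}. In the extremal case the differential module can be
described completely.

\begin{proposition}\label{structure}
Let $s=a+b+1$, and let $C$ be a minimal differential module such that $H(C)$ is
a non-free $a$-th syzygy and $H(C^*)$ is a $b$-th syzygy. Then there is a
module $N\ne0$ of finite length, with minimal resolution $(F,\partial)$, such
that
\[
C\cong\bigl(F_{a+1}\xrightarrow{\ \partial\ }F_a\bigr)\oplus C',
\]
where $C'$ is free with zero differential. In particular,
$\im d\cong\Omega^{a+1}N$ and $H(C)\cong\Omega^aN\oplus\Omega^{a+2}N\oplus C'$.
\end{proposition}

\begin{proof}
Put $E=\im d$ and $Z=\ker d$. By the preceding remark $E$ is free away from
$\mm$. Lemma~\ref{type}(3) for $d^*$ and local duality show that, for $j>0$,
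the module $\Ext^j(E^*,S)$ is non-zero only for $j=a$. Call this module $N$; it
has finite length. Dualizing the minimal resolution of $E^*$ gives an exact
sequence
\[
0\to E\to F_a\to\dots\to F_0\to N\to0,
\]
which we splice with the minimal resolution of $E$. Every functional on $E$
extends to $C$ by Lemma~\ref{type}(1), and $E\subset\mm C$. Hence
$E\subset\mm F_a$, and the spliced resolution $F$ is minimal.

We have $\depth Z\ge a+2$, so $\Ext^1(F_a/E,Z)=\Ext^{a+1}(N,Z)=0$. Therefore
the inclusion $E\subset Z$ extends to a map $\iota\colon F_a\to Z\subset C$.
The composition $C^*\to F_a^*\to E^*$ is surjective, and $F_a^*\to E^*$ is a
minimal cover. So $\iota^*$ is surjective, and $\iota$ is split injective.

Choose $\sigma\colon F_{a+1}\to C$ with $d\sigma=\iota\partial$. Suppose that
$\sigma x+\iota y\in\mm C$. Applying $d$ gives $\partial x\in\mm E$, hence
$x\in\mm F_{a+1}$, and then $y\in\mm F_a$. Thus $(\sigma,\iota)$ is split
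injective. Since $d\sigma$ maps onto $E$, we can change a basis of a complement
by elements of $\im\sigma$ so that it consists of cycles.
\end{proof}

The next result holds for any number of variables. For $r=a+b+1$ it is the
multigraded case of \eqref{BEH}, which is due to Charalambous \cite{Ch} and
Santoni \cite{Sa}. Splitting off one variable at a time is the usual method in
this setting.

\begin{proposition}\label{multi}
Let $\phi$ be a homogeneous map of free $\Z^r$-graded modules over a polynomial
ring in $r$ variables over a field. If $\phi$ has type $(a,b)$ and $\coker\phi$
is not free, then $\rank\phi\ge\binom{a+b}{a}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{type}, $\im\phi$ is a non-free $(a+1)$-th syzygy. So it has rank
at least $a+1$ by the syzygy theorem of Evans and Griffith \cite{EG}. This
settles the case $b=1$, and by symmetry the case $a=1$.

Let $a,b\ge2$. We use induction on $r$, the case $r=0$ being empty. Let $t$ be
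the last variable, $S'$ the polynomial ring in the others, and $M=\coker\phi$.
Let $M_j$ be the $S'$-module of elements whose degree has last coordinate $j$.
Modulo $t$, the map $\phi$ is a direct sum of maps $\phi_j$ over $S'$, and
there are exact sequences
\begin{equation}\label{blocks}
0\to M_{j-1}\xrightarrow{\ t\ }M_j\to\coker\phi_j\to0.
\end{equation}
Since $M$ is torsion-free, $M/tM$ has the same rank as $M$, and so
$\rank\phi=\sum_j\rank\phi_j$. The criterion by regular sequences shows that
each $\phi_j$ has type $(a-1,b-1)$, and that each $M_j$ is an $a$-th syzygy
over $S'$.

As $M$ is not free, neither is $M/tM$. Let $j$ be the least index for which
$\coker\phi_j$ is not free. Then $M_{j-1}$ is free by \eqref{blocks}. By
Lemma~\ref{type}(1) the sequence \eqref{blocks} splits for this $j$. Hence
$\coker\phi_j$ is an $a$-th syzygy, and $\phi_j$ has type $(a,b-1)$.

The blocks of $\phi^*$ are the $\phi_i^*$ in reverse order. So if $j'$ is the
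greatest index for which $\coker\phi_{j'}$ is not free, then $\phi_{j'}$ has
type $(a-1,b)$. If $j=j'$, this block has type $(a,b)$ and the induction
hypothesis applies to it. Otherwise
\[
\rank\phi\ge\rank\phi_j+\rank\phi_{j'}
\ge\binom{a+b-1}{a}+\binom{a+b-1}{a-1}=\binom{a+b}{a}.\qedhere
\]
\end{proof}

\section{The lower bounds}\label{sec:bounds}

In this section $G=(\Z_2)^r$. We write $h(P)$ for the total length of the
homology of a complex $P$. The following is proved in \cite[Section~2]{V}. The
bound $\rank P\ge2^s$ for resolutions of modules is contained in \cite{VW}.

\begin{theorem}[VandeBogert]\label{VB}
Let $S$ be a regular local ring of characteristic $2$ and dimension $s$, and
let $P$ be a bounded complex of finitely generated free modules with
$0<h(P)<\infty$. Then
\[
2^s\,h(P)\le h(P\otimes_SP)\le\rank P\cdot h(P).
\]
In particular, the total rank of $P$ is at least $2^s$.
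\end{theorem}

\begin{proposition}\label{total}
Let $a,b\ge2$, and let $C$ be a differential $R$-module such that $H(C)$ is a
non-free $a$-th syzygy and $H(C^*)$ is a $b$-th syzygy. Then
\[
\tau(H(C))+\tau(H(C^*))\ge2^{a+b+2}.
\]
\end{proposition}

\begin{proof}
Localizing does not increase $\tau$. So we may replace $R$ by its localization
$S$ at a prime which is minimal among those where $H(C)$ is not free. We may
also assume that $C$ is minimal. Then $s=\dim S\ge a+b+1$.

Suppose first that $s=a+b+1$. Take $N$ and $F$ as in
Proposition~\ref{structure}, and put $\beta_j=\rank F_j$. The dual $F^*$ is the
minimal resolution of $\Ext^s(N,S)$. For $0<j<s$ we have
$\ker\partial_{j+1}^*=\im\partial_j^*\subset\mm F_j^*$, so $\Omega^jN$ has no
free summand. The same holds for the syzygies of $\Ext^s(N,S)$. As
$a+2,\,b+2<s$, we get
\[
\tau(H(C))=\sum_{j\ge a}\beta_j+\sum_{j\ge a+2}\beta_j,\qquad
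\tau(H(C^*))=\sum_{j\le a+1}\beta_j+\sum_{j\le a-1}\beta_j.
\]
Therefore
\begin{equation}\label{twice}
\tau(H(C))+\tau(H(C^*))=2\rank F,
\end{equation}
and this is at least $2^{s+1}$ by Theorem~\ref{VB}.

Now let $s\ge a+b+2$, and put $E=\im d$. Since $b\ge2$, Lemma~\ref{type}(3)
gives $H_\mm^{s-1}(E)=0$, that is, $\Ext^1(E,S)=0$. So the dual of
\eqref{cokerd} is exact. We have $(\coker d)^*=\ker d^*$ and $E^*=\im d^*$,
hence $H(C^*)\cong H(C)^*$.

Let $M$ be the non-free part of $H(C)$. It is reflexive because $a\ge2$, so
$M^*$ is the non-free part of $H(C^*)$. Let $P\to M$ and $P'\to M^*$ be the
minimal resolutions. Following Horrocks \cite{Ho}, we splice them along
$M=M^{**}$ to a complex
\[
\dots\to P_1\to P_0\to(P'_0)^*\to(P'_1)^*\to\cdots.
\]
Its homology is $\bigoplus_{j>0}\Ext^j(M^*,S)$, which is non-zero and of finite
length. By Theorem~\ref{VB} its total rank $\tau(M)+\tau(M^*)$ is at least
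$2^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
For a closed manifold $H(C(X)^*)\cong H_G^*(X)$, so the inequality is
Proposition~\ref{total} with $a=b=k$.

Let $r=2k+1$, and take $N$ and $F$ as in Proposition~\ref{structure}. Then
$\tau(X)=\rank F$ by \eqref{twice}. Suppose that $\rank F=2^r$. We argue as
Walker does in \cite{Wa}. By Theorem~\ref{VB} the homology of $F\otimes N$ has
the same length as $F\otimes N$ itself, so this complex has zero differential.
Hence the ideal $I$ generated by the entries of $\partial_1$ annihilates $N$,
and $N$ is a free $R/I$-module. Theorem~\ref{VB} for $R/I$ shows that it has
rank $1$. Moreover, $I/I^2=\Tor_1^R(N,N)=F_1\otimes N$ is free over $R/I$. By
\cite{Va}, $I$ is generated by a regular sequence.

Conversely, the Koszul complex of a regular sequence of length $2k+1$ gives
$\tau(\Omega^kN\oplus\Omega^{k+2}N)=2^{2k+1}$.
\end{proof}

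Let $g_1,\dots,g_r$ be a basis of $G$. We say that $X$ is of \emph{reflection
type} if there is a finite simplicial complex $Q$ with subcomplexes
$Q_1,\dots,Q_r$ such that $X$ is equivariantly homeomorphic to
$(G\times Q)/{\sim}$. Here $(g,q)\sim(g',q)$ if $g^{-1}g'$ lies in the subgroup
generated by the $g_j$ with $q\in Q_j$.

\begin{example}
Let $X\subset\R^m\times\R^r$ be a compact semi-algebraic set which is invariant
under the sign changes of the last $r$ coordinates $y_1,\dots,y_r$. Then $X$ is
of reflection type, with $Q=X\cap\{y_1,\dots,y_r\ge0\}$ and
$Q_j=Q\cap\{y_j=0\}$. This covers the spaces of \cite[Section~3]{Pu} with
$n=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Put $z_j=1+g_j$, so that $\F_2G=\F_2[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$. The
cellular chain complex of $X$ is the direct sum, over the simplices $\sigma$ of
$Q$, of the modules $\F_2G/(z_j:\sigma\subset Q_j)$. Its boundary maps are sums
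of natural projections. So it is a complex of $\Z^r$-graded modules, where we
give $z_j$ the degree $-e_j$.

The Hirsch--Brown model is the minimal summand of $C^*(X)\otimes R$, with
differential $d\otimes1+\sum_jz_j\otimes t_j$. Here $t_1,\dots,t_r$ are the
generators of $R$ dual to $g_1,\dots,g_r$. If $t_j$ is given the degree $e_j$,
this differential is homogeneous, so $C(X)$ can be chosen $\Z^r$-graded. By
Lemma~\ref{diff} its differential has type $(k,k)$ and a non-free cokernel. The
claim follows from Proposition~\ref{multi} and \eqref{delta}.
\end{proof}

\section{The manifolds}\label{sec:manifolds}

From now on $G=T$ is a torus and $R=\Q[t_1,\dots,t_r]$. A \emph{complex of
spaces} will mean a finite pointed $T$-CW complex $Y$. We regard its reduced
equivariant cochains $\tilde C(Y)$ as an object of the derived category of
differential graded $R$-modules. Cofibre sequences give exact triangles. Since
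we ignore degree shifts, we may suspend $Y$ whenever necessary.

The first lemma is a simple case of the results of \cite{GS}.

\begin{lemma}\label{free}
If $D$ is a differential graded $R$-module with $\dim H(D)<\infty$, then
$D\simeq\tilde C(Y)$ for some complex of spaces $Y$.
\end{lemma}

\begin{proof}
We use induction on $\dim H(D)$. A non-zero class of top degree gives a
morphism $\Q\to D$ whose cone $D'$ has smaller homology. Thus $D$ is the fibre
of a morphism $D'\to\Q$, and $D'\simeq\tilde C(Y')$ by induction.

Since $\tilde C(Y')\otimes^L_R\Q$ computes $\tilde H^*(Y')$, this morphism is
the same as a class in $\tilde H_n(Y';\Q)$ for some $n$. After suspending, a
non-zero multiple of this class is represented by a map $S^n\to Y'$. Let $Y$ be
the mapping cone of its equivariant extension $T_+\wedge S^n\to Y'$.
\end{proof}

Next we need enough spaces with free equivariant cohomology. Using
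Grassmannians for this purpose goes back to Atiyah's proof of the K\"unneth
formula in $K$-theory \cite{At}.

\begin{lemma}\label{cover}
Let $Y$ be a complex of spaces, and let $L\subset\tilde H_T^*(Y)$ be a graded
submodule of finite codimension. Then there is a map $f$ from a suspension of
$Y$ to a complex of spaces $V$ such that $\tilde H_T^*(V)$ is free and
$\im f^*=L$.
\end{lemma}

\begin{proof}
The module $L$ is finitely generated, and maps from a suspension can be
combined into one map to a wedge. So it suffices to find, for a given
homogeneous $y\in L$, a map $f$ as above with $y\in\im f^*\subset L$. We may
assume that $Y$ is a suspension and that $y$ has even degree $2m>0$. Choose
$q>m$ such that $L$ contains all classes of degree at least $2q$.

Let $I$ be the augmentation ideal of the representation ring of $T$. The Chern
character identifies the $I$-adic completion of $\tilde K_T(Y)\otimes\Q$ with
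$\prod_l\tilde H_T^{2l}(Y)$, cf.~\cite{AS}. Indeed, both are cohomology
theories on finite complexes, and they agree on orbits. The ideal $I^q$ maps to
degrees at least $2q$. Hence there is an equivariant vector bundle on $Y$ whose
reduced class $\xi$ has the following properties: $\ch_m\xi$ is a non-zero
multiple of $y$, and $\ch_l\xi=0$ for all other $l<q$.

This bundle is induced from the tautological bundle by a map $f\colon Y\to V$,
where $V$ is a Grassmannian of subspaces of a complex representation. The
algebra $H_T^*(V)$ is free as an $R$-module. It is generated over $R$ by the
components of the Chern character of the reduced tautological class. Products
of reduced classes vanish on the suspension $Y$. So the image of
$\tilde H_T^*(V)$ is the $R$-span of the classes $\ch_l\xi$, which contains $y$
and lies in $L$.
\end{proof}

We also recall the standard thickening argument.

\begin{lemma}\label{thicken}
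Every finite $T$-CW complex is $T$-homotopy equivalent to a compact invariant
submanifold of codimension $0$ in a representation of $T$.
\end{lemma}

\begin{proof}
We use induction on the number of cells. Let $W\subset U$ be such a
submanifold, and let a cell $T/H\times D^n$ be attached along
$\alpha\colon S^{n-1}\to W^H$. We may assume that $\alpha$ is smooth with
values in the interior of $W$, and we extend it to a smooth map $D^n\to U^H$.

Choose a representation $U'$ and a vector $u$ in its open unit disc with
isotropy group $H$. Let $\eta\colon D^n\to\R^n\times[0,\infty)$ parametrize the
upper hemisphere of radius $1/2$. Then
\[
(gH,x)\mapsto(g\alpha(x),\,gu,\,\eta(x))
\]
embeds the cell into $U\times U'\times\R^n\times\R$. The image meets
$W'=W\times D(U')\times D^n\times[-1,0]$ exactly along the boundary of the
cell, transversally and in the interior of the top face. Add to $W'$ a thin
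invariant tubular neighbourhood of the cell, and round the corners.
\end{proof}

\begin{theorem}\label{realize}
Let $(F,\partial)$ be a minimal bounded complex of finitely generated graded
free $R$-modules. Assume that its homology has finite length, lies in degrees
$0,\dots,e$, and is non-zero in degree $0$. Let $e<j<r-1$, and put
$\phi=\partial_{j+1}\colon F_{j+1}\to F_j$. Then there is a compact
$T$-manifold $W$ with
\[
C(W)\cong\bigl(F_{j+1}\xrightarrow{\ \phi\ }F_j\bigr)\oplus C',
\]
where $C'$ is free with zero differential. The module $H_T^*(W)$ is a non-free
$(j-e)$-th syzygy, and $H_T^*(W,\partial W)$ is an $(r-j-1)$-th syzygy.
\end{theorem}

\begin{proof}
By minimality $F_i=0$ for $i<0$. Let $D_i$ be the total differential graded
module of the truncation $\dots\to F_{i+1}\to F_i$. We construct complexes of
spaces $Y_i$ with $\tilde C(Y_i)\simeq D_i\oplus Q_i$, where $Q_i$ is free with
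zero differential. Lemma~\ref{free} provides $Y_0$.

Given $Y_i$, we have
\[
\tilde H_T^*(Y_i)=\coker\partial_{i+1}\oplus Q_i\oplus\bigoplus_{l>i}H_l(F).
\]
The submodule $L=\coker\partial_{i+1}\oplus Q_i$ has finite codimension. Let
$f_i\colon Y_i\to V_i$ be the map given by Lemma~\ref{cover}, and let $Y_{i+1}$
be its mapping cone.

Since $P_i=\tilde H_T^*(V_i)$ is free, $\tilde C(V_i)\simeq P_i$, and a
morphism out of $P_i$ is determined by its effect on homology. The natural map
$F_i\oplus Q_i\to L$ is a minimal cover. Hence
$P_i\cong F_i\oplus Q_i\oplus Q_{i+1}$ for some free module $Q_{i+1}$, in such
a way that $f_i^*$ is the inclusion $F_i\oplus Q_i\subset D_i\oplus Q_i$ on the
first two summands and zero on the last. As $D_i/F_i=D_{i+1}$, we get
$\tilde C(Y_{i+1})\simeq D_{i+1}\oplus Q_{i+1}$.

For $i\ge e$ the map $f_i^*$ is surjective. So the composition
$V_j\to Y_{j+1}\to V_{j+1}$, suitably suspended, induces an exact sequence
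\[
P_{j+1}\to P_j\to\coker\phi\oplus Q_j\to0.
\]
Now $\phi$ is a minimal presentation of its cokernel, because $F$ is minimal
and $H_{j+1}(F)=0$. Therefore $P_{j+1}\to P_j$ is the direct sum of $\phi$, an
isomorphism and a zero map. Let $Y$ be the mapping cone of $V_j\to V_{j+1}$,
and let $W$ be a thickening of $Y$ as in Lemma~\ref{thicken}. Then $C(W)$ has
the stated form.

Up to free summands we now have
\[
H_T^*(W)\cong\coker\phi\oplus\ker\phi,\qquad
H_T^*(W,\partial W)\cong\coker\phi^*\oplus\ker\phi^*.
\]
The sequence $0\to\coker\phi\to F_{j-1}\to\dots\to F_e$ is exact, so
$\coker\phi$ is a $(j-e)$-th syzygy. A module of finite length has
$\Ext^i(-,R)=0$ for $i\ne r$. Hence $H^i(F^*)=0$ for $i<r$, and
$H^r(F^*)\ne0$. So $0\to\coker\phi^*\to F_{j+2}^*\to\dots\to F_r^*$ is exact,
and $\coker\phi^*$ is an $(r-j-1)$-th syzygy. The two kernels are second
syzygies of these cokernels.

Finally, if $\coker\phi$ were free, then $\phi=0$ by minimality. The complex
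$F_j\to\dots\to F_0$ would then be a direct summand of $F$ with non-zero
homology in degree $0$. Its dual would have cohomology in degree $r>j$, which
is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainH}]
Let $W$ be as in the theorem. By Proposition~\ref{structure} and \eqref{delta}
we have $\delta(W)=2\rank\Omega^{a+1}N$ for some $N$. Conversely, given $N$,
apply Theorem~\ref{realize} to its minimal resolution, with $e=0$ and $j=a$.
\end{proof}

We now apply the construction to the complexes of \cite{IW}.

\begin{example}\label{IW}
Let $K$ be the Koszul resolution of $\Q$ over $\Q[t_1,\dots,t_{2n}]$.
Contraction with a symplectic form $\omega$ is a chain map $K\to K$ of
homological degree $-2$. Let $F'$ be the minimal summand of its mapping cone.
Its homology consists of two copies of $\Q$ in adjacent degrees, which we take
to be $0$ and $1$.

The total rank of $F'$ is $\dim\ker\omega+\dim\coker\omega$, where $\omega$
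acts on the exterior algebra on $2n$ generators. By the hard Lefschetz property
this equals $\binom{2n+2}{n+1}$. We take $n=56$. Then $F'$ is defined over a
polynomial ring in $112$ variables, and its total rank is
\[
B=\binom{114}{57}\le\frac{4^{57}}{\sqrt{57\pi}}<0.6\cdot2^{111}.
\]
In particular, $B^{2/111}<4\cdot0.6^{2/111}<3.97$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{mainT}]
Let $m$ be the least integer with $111m\ge2k+1$. Let $F$ be the tensor product
of $m$ copies of the complex $F'$ of Example~\ref{IW}, in disjoint sets of
variables. Then $r=112m$ and $e=m$. Since $m\le1+2k/111$, we have
\[
\rank F=B^m\le B\cdot3.97^{\,k}.
\]
Apply Theorem~\ref{realize} with $j=k+m$. Here $j-e=k$ and
$r-j-1=111m-k-1\ge k$.

Let $X$ be the double of the resulting manifold $W$. The folding map retracts
$X$ onto $W$, so $C(X)\cong C(W)\oplus C(W,\partial W)$. Hence $H_T^*(X)$ is a
non-free $k$-th syzygy, and \eqref{delta} gives
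\[
\delta(X)=4\rank\phi\le2\rank F.
\]
Up to free summands, $H_T^*(X)$ is the direct sum of $\coker\phi$, $\ker\phi$,
$\coker\phi^*$ and $\ker\phi^*$. These modules are resolved by $F_{\ge j}$,
$F_{\ge j+2}$, $F_{\le j+1}^*$ and $F_{\le j-1}^*$, respectively. So also
$\tau(X)\le2\rank F$, and we can take $c=2B$.
\end{proof}

\begin{remark}
(1) The inequality $\tau(X)\ge2^{2k+1}$ for $k\ge2$ does hold for closed
$T$-manifolds if $r=2k+1$. This follows from \eqref{twice} and Walker's theorem
\cite{Wa} that the minimal resolution of a non-zero module of finite length has
total rank at least $2^r$. So the examples of Theorem~\ref{mainT} need tori of
larger rank.

(2) For $G=(\Z_2)^{2k+1}$, Proposition~\ref{structure} shows that \eqref{BEH}
over $\F_2$ would imply Theorem~\ref{main2}(2) for all actions.

(3) Our construction gives no control over the free summand $C'$, and therefore
none over $\dim H^*(X)$ itself. The manifolds of this section have fixed
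points, and they do not contradict the toral rank conjecture.
\end{remark}

\end{document}
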